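\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\proj}{proj}

\title[Talbot Effect on the Sphere via the Poisson Kernel]{Talbot Effect on the Sphere via the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erdo\u gan, Huynh and McConnell on the H\"older regularity and fractal dimension of solutions to the linear Schr\"odinger equation on $\Sd$. Cauchy's formula for the Poisson kernel bounds the Schr\"odinger kernel by a single Weyl sum, and this one estimate yields both the upper and the lower dimension bound. No asymptotics of special functions, Besov space theory or Strichartz estimates are used. The argument also raises the lower bound on $\mathbb S^2$ by $\frac14$, and gives a set of admissible times that does not depend on the data.
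\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape, at a typical fixed time, of the solution of
\begin{equation}\label{eq:schr}
\begin{cases}
iu_t+\Delta u=0,\\
u(\cdot,0)=f\in L^2(\Sd),
\end{cases}
\end{equation}
where $d\ge2$ and $\Delta$ is the Laplace--Beltrami operator of the unit sphere. For a continuous function $v$ on $\Sd$, let $\dim(v)$ be the larger of the fractal dimensions\footnote{That is, $\limsup_{h\to0}\log\cN(E,h)/\log(1/h)$, where $\cN(E,h)$ is the least number of balls of radius $h$ that cover the graph $E\subset\Sd\times\R$.} of the graphs of $\operatorname{Re}v$ and $\operatorname{Im}v$. We put $\dim_t(f)=\dim(u(\cdot,t))$.

The question goes back to Talbot's observation of self-imaging behind a diffraction grating \cite{Ta}. Berry and Klein \cite{BeKl} modeled it by the Schr\"odinger flow on the circle, where a step function reappears as a step function at rational times and becomes a fractal at typical times. Rodnianski \cite{Ro} proved that the dimension is $\frac32$ at almost every time for data of bounded variation outside $H^{1/2+}$; see \cite{ErSh} for other dispersion relations. On spheres, rational times were analyzed by Taylor \cite{TaM} and by Chamizo and Santill\'an \cite{ChSa}. Dimension bounds at almost every time are due to Erdo\u gan, Huynh and McConnell \cite{EHM}, and Dewan \cite{De} has extended their upper bound to compact symmetric spaces of rank one.

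The hypothesis in \cite{EHM} is a decay condition on the Littlewood--Paley pieces $f_N$, $N=1,2,4,\dots$, of the data. All we need to know about these pieces is that
\begin{equation}\label{eq:dec}
f=\sum_Nf_N\ \text{ in }L^2,\qquad f_N\text{ is a polynomial of degree at most }2N.
\end{equation}
Thus the cut-offs may be either sharp or smooth.

\begin{theorem}\label{thm:main}
There is a set $\cT\subset\R$ of full measure for which the following holds. Let $d\ge2$, $1\le p\le2$ and $s>\max\{\frac dp-\frac{d+1}2,0\}$. Suppose that $\|f_N\|_{L^p}\les N^{-(\frac d2+s)}$, and let $t\in\cT$.
\begin{itemize}
\item[i)] With $\gamma=\min\{s,\,s+\frac{d+1}2-\frac dp,\,1\}$, we have $u(\cdot,t)\in C^{\gamma-}$ and $\dim_t(f)\le d+1-\gamma$.
\item[ii)] If $d=2$ and $f\notin H^{s+2-\frac2p+}(\mathbb S^2)$, then
\[
\dim_t(f)\ge\max\big(1+\tfrac2p-s,\,2\big).
\]
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{EHM}, Theorem 1.1 there, in which $p>1$ and the lower bound is $\max(\frac34+\frac2p-s,2)$. The same estimates also give \cite[Theorem 1.3]{EHM} and the dimension bound of \cite[Corollary 1.4]{EHM}, which concern the $L^2$-normalized zonal harmonics $Y_n$.

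\begin{theorem}\label{thm:zonal}
Let $\frac d2<\mu<\frac d2+1$ and $f=\sum_{n\ge0}a_nY_n$, where $|a_n|+n|a_n-a_{n-1}|\les n^{-\mu}$ for $n\ge1$. For $t\in\cT$ we have $u(\cdot,t)\in C^{(\mu-\frac d2)-}$ and $\dim_t(f)\le d+1-(\mu-\frac d2)$. If $d=2$ and $f\notin H^{\mu-\frac12+}$, then also $\dim_t(f)\ge\max(\frac72-\mu,2)$.
\end{theorem}

As in \cite{EHM}, we start from a pointwise bound for the kernel of the truncated propagator. In \cite{EHM} and \cite{De} that bound comes from uniform Bessel expansions of Jacobi polynomials, followed by summation by parts. The passage to graphs then uses localized kernels or Ces\`aro means. The lower bound in \cite{EHM} requires, in addition, a spherical version of the Deliu--Jawerth theorem \cite{DeJa} and the $L^4$ Strichartz estimate of Burq, G\'erard and Tzvetkov \cite{BGT}.

We avoid these tools by three changes. First, we never estimate an individual zonal harmonic: the whole kernel is one contour integral of a Weyl sum against the Poisson kernel. Second, interpolating the resulting bound with conservation of mass gives a fixed-time $L^p\to L^q$ estimate with $q>2$. This replaces the Strichartz estimate and accounts for the gain of $\frac14$. Third, we measure smoothness by rotations, which reduces the passage to graphs to facts about trigonometric polynomials.

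Several of the ideas have precedents. The analytic continuation of the Poisson kernel, or of the Legendre generating function, is combined with Gauss sums at rational times in \cite{TaM,ChSa}. Estimating coefficients through the singularities of a generating function is the principle of Darboux's method \cite[Chapter VIII]{Sz}. Controlling $L^1$ smoothness by box counts is the idea of \cite{DeJa}, and playing it against a higher $L^q$ norm follows \cite{Ro,ErSh,EHM}. Moduli of smoothness built from planar rotations are developed in \cite[Chapter 4]{DaXu}. We use no theorem from these works about the Talbot effect or about dimension. Our outside inputs are textbook facts on spherical harmonics, Bernstein's inequality on the circle, and the Riesz--Thorin theorem.

Finally, we fix notation. We write $A\les B$ if $A\le CB$ with $C$ independent of the scales $N$, $n$, $h$ and of the spatial variables; $C$ may depend on $t$, on the data and on the exponents. An estimate with exponent $a\pm$ holds with $a\pm\varepsilon$ for every $\varepsilon>0$, with a constant depending on $\varepsilon$. Likewise $C^{\gamma-}=\bigcap_{0<\alpha<\gamma}C^\alpha$, and $f\notin H^{r+}$ means that $f\notin H^{r+\varepsilon}$ for every $\varepsilon>0$.

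\section{Harmonic Analysis on $\Sd$}

Let $\sigma$ be the normalized surface measure, and write $\|\cdot\|_q$ for the norm of $L^q(\sigma)$. Let $\proj_n$ be the orthogonal projection onto the spherical harmonics of degree $n$, on which $-\Delta=n(n+d-1)$. The harmonics of degree at most $N$ span the space $\cP_N$ of polynomials of degree at most $N$ restricted to $\Sd$. The space $H^r$ is defined by $\sum_n(1+n)^{2r}\|\proj_nf\|_2^2<\infty$.

The kernel of $\proj_n$ has the form $Z_n(x\cdot y)$, and the Poisson kernel of the unit ball has the expansion \cite[Chapter IV, \S2]{StWe}
\begin{equation}\label{eq:poisson}
\sum_{n\ge0}Z_n(\cos\theta)z^n=\frac{1-z^2}{(1-2z\cos\theta+z^2)^{\frac{d+1}2}},\qquad 0\le z<1.
\end{equation}
This is all that the proof of Theorem \ref{thm:main} needs to know about $Z_n$.

\begin{lemma}\label{lem:poisson}
Let $N\ge1$, and let $M(z)=\sum_{n=0}^Nm_nz^n$ be any complex polynomial. For $0\le\theta\le\pi$,
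\[
\Big|\sum_{n=0}^Nm_nZ_n(\cos\theta)\Big|\le C_d\,\Big(\frac{N}{\sin\theta+1/N}\Big)^{\frac{d-1}2}\max_{|z|=1}|M(z)|.
\]
\end{lemma}

\begin{proof}
Put $a=1-ze^{i\theta}$ and $b=1-ze^{-i\theta}$. Both have positive real part for $|z|<1$, so the right side of \eqref{eq:poisson} extends holomorphically to the unit disc as
\[
P(z)=(a+b-ab)\,a^{-\frac{d+1}2}\,b^{-\frac{d+1}2}.
\]
Take $\rho=N/(N+1)$. By Cauchy's formula,
\[
\sum_{n=0}^Nm_nZ_n(\cos\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}M(1/z)P(z)\,d\phi,\qquad z=\rho e^{i\phi}.
\]
The maximum principle for the polynomial $z^NM(1/z)$ bounds $|M(1/z)|$ on this circle by $\rho^{-N}\max_{|w|=1}|M(w)|$, and $\rho^{-N}\le e$.

It remains to integrate $|P|$. Let $B=\max(|a|,|b|)$. Since $B\le2$, we have $|a+b-ab|\le4B$. Moreover $B\ge1-\rho$ and $B\ge\frac12|a-b|=\rho\sin\theta$, so $B\gtrsim\sin\theta+1/N$. Therefore
\[
|P(z)|\le4B^{-\frac{d-1}2}\min(|a|,|b|)^{-\frac{d+1}2}\les(\sin\theta+1/N)^{-\frac{d-1}2}\Big(|a|^{-\frac{d+1}2}+|b|^{-\frac{d+1}2}\Big).
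\]
After a shift of $\phi$, each of the last two terms has integral
\[
\int_{-\pi}^\pi|1-\rho e^{i\phi}|^{-\frac{d+1}2}\,d\phi\les\int_{-\pi}^\pi(|\phi|+1/N)^{-\frac{d+1}2}\,d\phi\les N^{\frac{d-1}2}.\qedhere
\]
\end{proof}

Next we pass from norms of polynomial pieces to graphs. We use Bernstein's inequality \cite[Chapter X, \S3]{Zy}: a trigonometric polynomial $F$ of degree at most $n$ satisfies $\|F'\|_{L^q(\mathbb T)}\le n\|F\|_{L^q(\mathbb T)}$ for $1\le q\le\infty$. We also use the identity $\Delta=\sum_{j<k}L_{jk}^2$, where $L_{jk}=x_j\partial_k-x_k\partial_j$ is the skew-adjoint generator of rotations in the $(x_j,x_k)$-plane \cite[\S1.8]{DaXu}.

\begin{proposition}\label{prop:graph}
Let $v=\sum_Nv_N$ in $L^2$, where $N$ is dyadic and $v_N\in\cP_{2N}$.
\begin{itemize}
\item[a)] If $0<\gamma\le1$ and $\|v_N\|_\infty\les N^{-\gamma+}$, then $v\in C^{\gamma-}$ and $\dim(v)\le d+1-\gamma$.
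\item[b)] If $v$ is continuous, $r>0$, $v\notin H^{r+}$, and $\|v_N\|_q\les N^{-r+}$ for some $q>2$, then $\dim(v)\ge\max(d+1-r,d)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R_\phi$ be the rotation through the angle $\phi$ in some two-dimensional plane, and put $D_hg=g\circ R_h-g$ for $0<h\le1$. No constant below depends on the plane. If $g\in\cP_n$, then $\phi\mapsto g(R_\phi x)$ is a trigonometric polynomial of degree at most $n$. Applying Bernstein's inequality to it, and then taking the $L^q$ norm in $x$, gives $\|D_hg\|_q\le\min(2,nh)\|g\|_q$. Consequently, for $0<\alpha<1$ and $2\le q\le\infty$,
\begin{equation}\label{eq:diff}
\|v_N\|_q\les N^{-\alpha}\quad\Longrightarrow\quad\|D_hv\|_q\les\sum_N\min(1,Nh)N^{-\alpha}\les h^\alpha.
\end{equation}

a) The series converges uniformly, and two points at distance $h$ are related by some $R_h$. So \eqref{eq:diff} with $q=\infty$ gives $v\in C^\alpha$ for every $0<\alpha<\gamma$. Cover $\Sd$ by $O(h^{-d})$ caps of radius $h$. Over each cap, the graphs of $\operatorname{Re}v$ and $\operatorname{Im}v$ are covered by $O(h^{\alpha-1})$ balls of radius $h$. Hence $\dim(v)\le d+1-\alpha$.

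b) A graph projects onto $\Sd$, so $\dim(v)\ge d$. We may therefore assume that $r<1$. Suppose, for contradiction, that $\dim(v)<d+1-\beta$ for some $\beta>r$.

Let $w$ be $\operatorname{Re}v$ or $\operatorname{Im}v$, with graph $E$. Consider the points $(x,y)\in\Sd\times\R$ with $y$ between $w(x)$ and $w(R_hx)$. They form a set of measure $\|D_hw\|_1$. Each lies within distance $h$ of $E$, by the intermediate value theorem on the arc $\{R_\phi x:0\le\phi\le h\}$. So this set is covered by $\cN(E,h)$ balls of radius $2h$, and
\[
\|D_hw\|_1\les h^{d+1}\cN(E,h)\les h^\beta.
\]
On the other hand, $\|D_hv\|_q\les h^{r-}$ by \eqref{eq:diff}. Define $\eta\in(0,1)$ by $\frac12=\eta+\frac{1-\eta}q$, and fix $\kappa$ with $r<\kappa<\eta\beta+(1-\eta)r$. By H\"older's inequality,
\[
\|D_hv\|_2\le\|D_hv\|_1^{\eta}\,\|D_hv\|_q^{1-\eta}\les h^\kappa.
\]

Now let $g=\sum_{n\le N}\proj_nv$ and $h=1/N$, and rotate in the $(x_j,x_k)$-plane. We have $|\ell|\le2N|e^{i\ell h}-1|$ for $|\ell|\le N$. Parseval's identity for $\phi\mapsto g(R_\phi x)$, integrated in $x$, therefore gives
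\[
\|L_{jk}g\|_2\le2N\|D_hg\|_2\le2N\|D_hv\|_2\les N^{1-\kappa}.
\]
The middle inequality holds because each $\proj_n$ commutes with rotations. It follows that
\[
\sum_{N/2<n\le N}\|\proj_nv\|_2^2\les N^{-2}\langle-\Delta g,g\rangle=N^{-2}\sum_{j<k}\|L_{jk}g\|_2^2\les N^{-2\kappa}.
\]
Thus $v\in H^\alpha$ for every $\alpha<\kappa$. Since $\kappa>r$, this contradicts $v\notin H^{r+}$.
\end{proof}

\section{Talbot Effect at Almost Every Time}

For $N\ge1$, the truncated propagator $U_N=e^{it\Delta}\sum_{n\le N}\proj_n$ is given by
\[
U_Ng(x)=\int_{\Sd}K_N(x\cdot y)g(y)\,d\sigma(y),\qquad K_N=\sum_{n=0}^Ne^{-itn(n+d-1)}Z_n.
\]
We write $\|K_N\|_q$ for the $L^q$ norm of $y\mapsto K_N(x\cdot y)$, which does not depend on $x$. The only arithmetic input is the classical square root bound for quadratic Weyl sums. We include a proof, by Weyl's differencing.

\begin{lemma}\label{lem:weyl}
There is a set $\cT\subset\R$ of full measure such that, for $t\in\cT$ and all $N\ge1$,
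\[
\sup_{\xi\in\R}\Big|\sum_{n=0}^Ne^{i(n\xi-n^2t)}\Big|\les N^{\frac12+}.
\]
\end{lemma}

\begin{proof}
Expand the squared modulus as a sum over $n$ and $m$, and set $n=m+k$. For fixed $k$, the sum in $m$ is geometric with ratio $e^{-2ikt}$. So the squared modulus is at most
\[
W_N(t)=\sum_{|k|\le N}\min\big(N+1,\,|\sin kt|^{-1}\big).
\]
This function is $\pi$-periodic in $t$, increases with $N$, and satisfies $\int_0^\pi W_N\,dt\les N\log(2N)$. Hence $\sum_{j\ge1}j^{-3}2^{-j}W_{2^j}(t)$ is integrable on $[0,\pi]$, and so is finite on a set $\cT\subset\R$ of full measure. For $t\in\cT$ we get $W_N(t)\les N\log^3(2N)$ for all $N$.
\end{proof}

From now on we fix $t\in\cT$. Apply Lemma \ref{lem:poisson} with $m_n=e^{-itn(n+d-1)}$. The linear part of the phase only shifts $\xi$ in Lemma \ref{lem:weyl}, so
\[
|K_N(\cos\theta)|\les N^{\frac d2+}(\sin\theta+1/N)^{-\frac{d-1}2}.
\]
This is the kernel bound on which \cite{EHM} is based. For $1\le q<\infty$, polar coordinates give
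\[
\|K_N\|_q^q\les N^{\frac{qd}2+}\int_0^{\pi/2}(\theta+1/N)^{-\frac{q(d-1)}2}\theta^{d-1}\,d\theta\les N^{\frac{qd}2+}\Big(1+N^{\frac{q(d-1)}2-d}\Big).
\]
The case $q=\infty$ is immediate from the pointwise bound, and we conclude that
\begin{equation}\label{eq:K}
\|K_N\|_q\les N^{\max\{\frac d2,\ d-\frac12-\frac dq\}+},\qquad1\le q\le\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dec}, $u(\cdot,t)=\sum_Nu_N$ in $L^2$, where $u_N=U_{2N}f_N\in\cP_{2N}$.

i) Let $\frac1p+\frac1{p'}=1$. By H\"older's inequality and \eqref{eq:K},
\[
\|u_N\|_\infty\le\|K_{2N}\|_{p'}\|f_N\|_p\les N^{\max\{\frac d2,\ \frac dp-\frac12\}-\frac d2-s+}\les N^{-\gamma+}.
\]
Since $0<\gamma\le1$, Proposition \ref{prop:graph} a) applies.

ii) Let $d=2$ and $r=s+2-\frac2p>0$. The claim is that $\dim_t(f)\ge\max(3-r,2)$. If $p=2$, then $r>1$, and the claim holds for every graph over $\mathbb S^2$. So let $p<2$. Minkowski's inequality with \eqref{eq:K}, and orthogonality, give respectively
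\[
\|U_{2N}\|_{L^1\to L^4}\le\|K_{2N}\|_4\les N^{1+},\qquad\|U_{2N}\|_{L^2\to L^2}\le1.
\]
Put $\vartheta=\frac2p-1\in(0,1]$ and $\frac1q=\frac12-\frac\vartheta4$, so that $q>2$. The Riesz--Thorin theorem gives $\|U_{2N}\|_{L^p\to L^q}\les N^{\vartheta+}$, whence
\[
\|u_N\|_q\les N^{\frac2p-1+}\,N^{-1-s}=N^{-r+}.
\]
The function $u(\cdot,t)$ is continuous by i). It is not in $H^{r+}$, because $e^{it\Delta}$ preserves every Sobolev norm. Proposition \ref{prop:graph} b) now gives the claim.
\end{proof}

\begin{remark}
The proof in \cite{EHM} first weakens the hypothesis to $\|f_N\|_2\les N^{-r}$. At that level, Gaussian beams force a loss of $N^{1/8}$ in $L^4$, which costs $\frac14$ in the dimension. Keeping the $L^p$ hypothesis, as above, avoids this loss.
\end{remark}

\subsection{Zonal Expansions}
Let $x_0$ be the north pole, so that $Y_n(x)=Z_n(1)^{-1/2}Z_n(x\cdot x_0)$. Here $Z_n(1)$ is the dimension of the space of harmonics of degree $n$, which is a polynomial in $n$ of degree $d-1$.

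\begin{proof}[Proof of Theorem \ref{thm:zonal}]
The numbers $c_n=a_nZ_n(1)^{-1/2}$ satisfy $|c_n|+n|c_n-c_{n-1}|\les n^{-\mu-\frac{d-1}2}$. Let $u_1$ be the part of $u(\cdot,t)$ of degree at most $2$, and for dyadic $N\ge2$ let
\[
u_N(x)=\sum_{N<n\le2N}c_n\,(K_n-K_{n-1})(x\cdot x_0).
\]
Then $u(\cdot,t)=\sum_Nu_N$, and summation by parts gives
\[
\|u_N\|_q\les N^{-\mu-\frac{d-1}2}\max_{N\le n\le2N}\|K_n\|_q.
\]
By \eqref{eq:K}, $\|u_N\|_\infty\les N^{\frac d2-\mu+}$, and when $d=2$ also $\|u_N\|_4\les N^{\frac12-\mu+}$. Apply Proposition \ref{prop:graph} with $\gamma=\mu-\frac d2$ and $r=\mu-\frac12$.
\end{proof}

\end{document}
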